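\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\af}{\mathfrak a}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left|#1\right|}
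\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\step}{\medbreak\noindent$\blacktriangleright$ }

\title{Minimal growth constants of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate how small a ball in a finitely generated nilpotent group can be, in terms of the degree of growth $d$ alone. Our bounds are uniform in the step and in the generating set:
\begin{itemize}[leftmargin=6mm]
\item Every ball of radius $n$ has at least $n^d\exp(-O(d\log^{7/2}d))$ elements. The best previous constant, due to Lyons, Mann, Tessera and Tointon, was $2^{-d^2}$. It follows that the optimal constant is $\exp(-d^{1+o(1)})$.
\item In the limit $n\to\infty$, the constant is at least $(2/5)^d/d!$. This is sharp up to the value $2/5$.
\end{itemize}
\end{abstract}

\bigbreak

Let $G$ be a nilpotent group with a finite symmetric generating set $S$, and let $B(n)$ be the ball of radius $n$ in its Cayley graph. Bass \cite{Bass} and Guivarc'h \cite{Gui} proved that $\abs{B(n)}$ is comparable to $n^d$ for an integer $d=\deg(G)$, and Pansu \cite{Pansu} proved that the limit
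\[ c(G,S)=\lim_{n\to\infty}\frac{\abs{B(n)}}{n^d} \]
exists. No upper bound on $\abs{B(n)}/n^d$ can depend on $d$ only, as we are free to enlarge $S$. There is, however, such a lower bound. Tessera and Tointon \cite{TT}, confirming a conjecture of Benjamini, showed that this remains true for all groups of growth degree at least $d$. Bounds of this kind give universal isoperimetric inequalities and universal estimates for random walks.

\medbreak

The problem of finding the best constant was taken up by Lyons, Mann, Tessera and Tointon, for nilpotent and for virtually nilpotent groups, see \cite[Remark 1.7, \S3 and \S5]{LMTT}. This article is about the nilpotent case. We set
\[ \nu(d)=\inf\left\{\frac{\abs{B(n)}}{n^d}\;\middle|\; G=\langle S\rangle\text{ nilpotent},\ \deg(G)\ge d,\ n\ge1\right\}. \]
They prove that $\abs{B(n)}\ge 2^{-d^2}n^d$ when $\deg(G)=d$, and deduce a lower bound of the form $\exp(-O(d^2))$ for $\nu(d)$. The group $\Z^d$ gives $\nu(d)\le 2^d/d!$. This leaves $\log(1/\nu(d))$ anywhere between the orders $d\log d$ and $d^2$. We show that the first order is the right one, up to a power of $\log d$.

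\begin{maintheorem}[Theorem \ref{thm:balls}]\label{thm:A}
There is an absolute constant $C$ such that, for every nilpotent group $G$ with $\deg(G)\ge d\ge1$ and every finite generating set,
\[ \forall n\ge1,\qquad \abs{B(n)}\ge n^d\exp\!\big(-Cd\log^{7/2}(2d)\big). \]
In particular, $\nu(d)=\exp(-d^{1+o(1)})$.
\end{maintheorem}

For large balls we can be more precise. Let $a(d)$ be the infimum of $c(G,S)$ over all nilpotent groups of degree exactly $d$ and all generating sets.

\begin{maintheorem}[Theorem \ref{thm:volume} and Corollary \ref{cor:limit}]\label{thm:B}
For all $d\ge1$, we have
\[ \frac{(2/5)^d}{d!}\le a(d)\le\frac{2^d}{d!}. \]
Moreover, $(d!\,a(d))^{1/d}$ converges to a constant in $[0.4,\,1.8]$.
\end{maintheorem}

\medbreak

The difficulty in Theorem \ref{thm:A} comes from groups of large step. The usual proof of the lower bound fills the $k$-th layer of the lower central series with $k$-fold commutators, which have length about $2^k$. No shorter words can generate this layer in general (Remark \ref{rem:integral}). If we only ask for a finite-index subgroup of the layer, then much shorter words are enough.

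\begin{maintheorem}[Theorem \ref{thm:words}]\label{thm:C}
For each $k\ge1$, there is a word $w_k$ in $k$ letters, of length at most $\exp(C\log^{7/2}(2k))$, with the following property. In any group $G=\langle S\rangle$, the values of $w_k$ lie in $\gamma_kG$, and its values on $(S\cup\{e\})^k$ span $(\gamma_kG/\gamma_{k+1}G)\otimes\Q$.
\end{maintheorem}

\medbreak

We do not determine the constants for \emph{virtually} nilpotent groups, nor the exact power of $\log d$ in Theorem \ref{thm:A}. Theorem \ref{thm:B} suggests an answer to the latter problem.

\begin{question}
Is there $c>0$ such that $\nu(d)\ge(c/d)^d$ for all $d$?
\end{question}

\noindent We prove this bound for groups of bounded step. In general it would be a strong statement: taking $d=\lfloor cn/2\rfloor$, it would imply that every group with nilpotent quotients of unbounded degree has exponential growth.

\section{Preliminaries}

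Throughout, $\log$ is the natural logarithm, and $C$ denotes absolute constants whose value may change from one statement to the next.

\subsection{The graded Lie algebra}

Let $G$ be a group generated by a finite set $S$. Its lower central series is given by $\gamma_1G=G$ and $\gamma_{k+1}G=[G,\gamma_kG]$. We write
\[ V_k=(\gamma_kG/\gamma_{k+1}G)\otimes\Q\qquad\text{and}\qquad \gr G=\bigoplus_{k\ge1}V_k . \]
Elements of $V_k$ have \emph{weight} $k$, and the image of $g\in G$ in $V_1$ is denoted $\bar g$. The commutator turns $\gr G$ into a graded Lie algebra, and $V_k$ is spanned by the brackets
\[ [\bar s_1,[\bar s_2,\ldots,[\bar s_{k-1},\bar s_k]\ldots]],\qquad s_1,\ldots,s_k\in S. \]
In particular, $V_k\ne0$ implies $V_j\ne0$ for all $j\le k$. If $G$ is nilpotent, the Bass--Guivarc'h formula reads
\[ \deg(G)=\sum_{k\ge1}k\dim V_k . \]

\subsection{Words and Lie series}

Let $F$ be the free group on $x_1,\ldots,x_k$, and let $\abs w$ be the length of $w\in F$. We embed $F$ in the algebra of non-commutative power series $\Q\langle\!\langle X_1,\ldots,X_k\rangle\!\rangle$ by $x_j\mapsto\exp(X_j)$. By the Baker--Campbell--Hausdorff formula, $\log w$ is a Lie series for every $w\in F$. We denote its component of degree $j$ by $(\log w)_j$, and we let $L_{\ge j}$ be the ideal of Lie series with no term of degree less than $j$. The following is classical.

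\begin{theorem}[{Magnus, Witt, see \cite[Chapter 5]{MKS}}]\label{thm:magnus}
A word $w$ belongs to $\gamma_jF$ if and only if $\log w\in L_{\ge j}$. In this case, let $W=(\log w)_j$. For any group $G$ and any $g_1,\ldots,g_k\in G$, the class of $w(g_1,\ldots,g_k)\in\gamma_jG$ in $V_j$ is $W(\bar g_1,\ldots,\bar g_k)$.
\end{theorem}

\begin{definition}
For an integer $\lambda\ge0$, the \emph{dilation} $\delta_\lambda$ is the endomorphism of $F$ sending each $x_j$ to $x_j^\lambda$.
\end{definition}

\noindent We have $\abs{\delta_\lambda w}\le\lambda\abs w$ and $(\log\delta_\lambda w)_j=\lambda^j(\log w)_j$.

\subsection{Previous work on short words}

Non-trivial elements of $\gamma_kF$ with length polynomial in $k$ were constructed by Malestein and Putman \cite{MP}, and shortened by Elkasapy and Thom \cite{ET}. These words lie deep in the derived series. They are therefore trivial in every metabelian group, and cannot play the role of $w_k$.

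Our construction uses two older ideas. The first is to multiply rescaled copies of a word so that its low-order terms cancel, as in the composition methods of Suzuki \cite{Suz} and Yoshida \cite{Yos}. The second is to take the coefficients from a small solution of the Prouhet--Tarry--Escott problem, and to iterate logarithmically many times. Dud\'ik and Schulman \cite{DS} used such an iteration to find distinct words of quasi-polynomial length with the same subsequence counts up to length $k$. What we need in addition is that a prescribed term survives all the cancellations.

\medbreak

For a non-zero polynomial $P$, let $\ord P$ be the order of its zero at $1$, and let $\norm P$ be the sum of the absolute values of its coefficients. We will use the following bound.

\begin{theorem}[Borwein--Erd\'elyi--K\'os \cite{BEK}]\label{thm:BEK}
There is a constant $K\ge1$ such that every non-zero polynomial $P$ of degree at most $N$, with coefficients in $\{-1,0,1\}$, satisfies $\ord P\le K\sqrt N$.
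\end{theorem}

\section{Short words in the lower central series}

\subsection{Zeros of prescribed order}

The pigeonhole principle gives small polynomials with a zero of order \emph{at least} $k$, but we need order \emph{exactly} $k$. Theorem \ref{thm:BEK} limits the overshoot, so we can approach $k$ from below, one factor at a time.

\begin{lemma}\label{lem:approx}
There is $c\in(0,\frac12]$ such that, for every $k\ge1$, some non-zero $Q_k\in\Z[z]$ satisfies
\[ \deg Q_k\le k^2,\qquad \norm{Q_k}\le2k^2,\qquad \frac{ck}{\sqrt{\log(2k)}}\le\ord Q_k\le k. \]
\end{lemma}

\begin{proof}
For any bounded range of $k$, we can take $Q_k=z-1$ after decreasing $c$. So we assume that $k$ is large, and we set
\[ N=\big\lfloor(k/K)^2\big\rfloor,\qquad j=\left\lfloor\sqrt{\frac{N}{2\log_2(2N)}}\right\rfloor\ge1. \]
To each subset $A\subseteq\{0,\ldots,N-1\}$ we associate the first $j$ Taylor coefficients at $1$ of $\sum_{a\in A}z^a$, namely $\sum_{a\in A}\binom ai$ for $0\le i<j$. These are integers in $[0,N^j]$, so the number of possible lists is at most
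\[ (N^j+1)^j\le(2N)^{j^2}\le2^{N/2}<2^N. \]
Two distinct subsets thus have the same list. Let $Q_k$ be the difference of their polynomials. It has coefficients in $\{-1,0,1\}$ and degree less than $N\le k^2$. Moreover $j\le\ord Q_k\le K\sqrt N\le k$, and $j\ge ck/\sqrt{\log(2k)}$ for a suitable $c$.
\end{proof}

\begin{proposition}\label{prop:exact}
For every $k\ge1$, there is $P\in\Z[z]$ such that
\[ \ord P=k,\qquad \deg P\le k^3,\qquad \norm P\le\exp\!\big(C\log^{5/2}(2k)\big). \]
\end{proposition}

\begin{proof}
Let $k_0=k$. As long as $k_i\ge1$, let $k_{i+1}=k_i-\ord Q_{k_i}$. These are non-negative integers, and
\[ k_{i+1}\le\left(1-\frac{c}{\sqrt{\log(2k)}}\right)k_i. \]
Hence $k_m=0$ for some $m\le\min\{k,\,C\log^{3/2}(2k)\}$. The product $P=Q_{k_0}\cdots Q_{k_{m-1}}$ has order exactly $k$ and degree at most $mk^2$, and $\norm P\le(2k^2)^m$.
\end{proof}

\subsection{Construction}

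Fix $k\ge1$, and let $P=\sum_\lambda p_\lambda z^\lambda$ be given by Proposition \ref{prop:exact}. Its moments
\[ m_j=\sum_\lambda p_\lambda\lambda^j=\Big(z\frac{\mathrm d}{\mathrm dz}\Big)^{j}P\,\Big|_{z=1} \]
vanish for $j<k$, while $m_k=P^{(k)}(1)\ne0$. We define a map $T\colon F\to F$ by
\[ T(u)=\delta_1(u)^{p_1}\,\delta_2(u)^{p_2}\,\delta_3(u)^{p_3}\cdots, \]
and we apply it $\tau=\lceil\log_2k\rceil$ times to a conjugate of the last letter:
\[ w_k=T^\tau(u_0),\qquad\text{where}\quad u_0=(x_1\cdots x_{k-1})\,x_k\,(x_1\cdots x_{k-1})^{-1}. \]

\begin{theorem}\label{thm:words}
The word $w_k$ has the following properties.
\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item $\abs{w_k}\le\exp(C\log^{7/2}(2k))$.
\item $w_k\in\gamma_kF$.
\item For any group $G=\langle S\rangle$, the classes of the elements $w_k(t_1,\ldots,t_k)$, with $t_j\in S\cup\{e\}$, span $V_k$.
\end{enumerate}
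\end{theorem}

\begin{proof}
(a) We have $\abs{T(u)}\le\deg P\cdot\norm P\cdot\abs u$, hence $\abs{w_k}\le(2k-1)(k^3\norm P)^\tau$.

\medbreak

\noindent(b) Let $\af_r$ be the ideal of Lie series in which every monomial contains $X_k$ at least $r$ times. Let $\Delta$ be the linear operator which multiplies the component of degree $j$ by $m_j$. Its image lies in $L_{\ge k}$.

Suppose that $\log u$ belongs to a closed graded ideal $\mathfrak b$. Then so does each $p_\lambda\log\delta_\lambda(u)$, and the sum of these series is $\Delta\log u$. The Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{eq:BCH}
\log T(u)\equiv\Delta\log u\pmod{\overline{[\mathfrak b,\mathfrak b]}}.
\end{equation}
Taking $\mathfrak b=\af_r+L_{\ge k}$, we get
\[ \log u\in\af_r+L_{\ge k}\quad\Longrightarrow\quad\log T(u)\in\af_{2r}+L_{\ge k}. \]
We start from
\begin{equation}\label{eq:u0}
\log u_0=\exp(\ad X_1)\cdots\exp(\ad X_{k-1})\,X_k\in\af_1,
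\end{equation}
so $\log w_k\in\af_{2^\tau}+L_{\ge k}=L_{\ge k}$. We conclude with Theorem \ref{thm:magnus}.

\medbreak

\noindent(c) Taking $\mathfrak b=\af_1$ in \eqref{eq:BCH}, we see by induction that $\log T^i(u_0)$ lies in $\af_1$ and is congruent to $\Delta^i\log u_0$ modulo $\af_2$. Let $W=(\log w_k)_k$, and consider its multilinear part, that is, its component of degree $1$ in each of $X_1,\ldots,X_k$. Elements of $\af_2$ have no such component. By \eqref{eq:u0}, the multilinear part of $W$ is therefore
\[ m_k^\tau\cdot[X_1,[X_2,\ldots,[X_{k-1},X_k]\ldots]]. \]
For $I\subseteq\{1,\ldots,k\}$, let $W_I$ be obtained from $W$ by setting $X_j=0$ for all $j\notin I$. The sum $\sum_I(-1)^{k-\abs I}W_I$ keeps exactly the monomials of $W$ which contain all $k$ variables. As $W$ has degree $k$, this is the multilinear part.

Now fix $s_1,\ldots,s_k\in S$. By Theorem \ref{thm:magnus}, $W_I(\bar s_1,\ldots,\bar s_k)$ is the class of $w_k(t_1,\ldots,t_k)$, where $t_j=s_j$ for $j\in I$ and $t_j=e$ otherwise. Since $m_k\ne0$, the span of these classes contains $[\bar s_1,[\bar s_2,\ldots,[\bar s_{k-1},\bar s_k]\ldots]]$. Such brackets span $V_k$.
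\end{proof}

\begin{remark}\label{rem:integral}
Part (c) has no analogue over $\Z$. In $G=\Z\wr\Z=\Z[z^{\pm1}]\rtimes\Z$, we have $\gamma_{k+1}G=(z-1)^k\Z[z^{\pm1}]$ for $k\ge1$, and $(z-1)^kR\mapsto R(1)$ identifies $\gamma_{k+1}G/\gamma_{k+2}G$ with $\Z$. If $R(1)$ is odd, then $R(-1)\ne0$, so $(z-1)^kR$ has absolute value at least $2^k$ at $z=-1$. Hence every subset of $\gamma_{k+1}G$ generating this quotient contains an element of length at least $2^k$ in the standard generators.
\end{remark}

\section{Balls of any radius}

\subsection{Sums of powers}

The leading term of $w_k$ need not be multilinear, so we only rescale all the letters at once. This multiplies the class in $V_k$ by a $k$-th power, and we need to count sums of such powers. We use the greedy form of the method of diminishing ranges of Hardy and Littlewood (see \cite{Vau}).

\begin{definition}
For $k\ge1$ and real $x\ge0$, let $\Sigma_k(x)$ be the set of sums $\lambda_1^k+\cdots+\lambda_m^k$, where $m\ge0$ and the $\lambda_j$ are positive integers with $\lambda_1+\cdots+\lambda_m\le x$.
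\end{definition}

\begin{lemma}\label{lem:waring}
We have $\abs{\Sigma_k(x)}\ge\big(\frac{x}{6k^2}\big)^k$.
\end{lemma}

\begin{proof}
Let $y=\frac x{2k}$, and let $b_0$ be an integer in $[0,y^k]$. As long as $b_j\ge(3k)^k$, we set $\lambda_j=\lfloor b_j^{1/k}\rfloor$ and $b_{j+1}=b_j-\lambda_j^k$. The mean value theorem gives
\[ 0\le b_{j+1}\le k\,b_j^{1-1/k}\le b_j/3. \]
Hence the process stops, and
\[ \sum_j\lambda_j\le y\sum_{j\ge0}3^{-j/k}=\frac{y}{1-3^{-1/k}}\le2ky=x, \]
where we used $1-3^{-t}\ge\frac23t$ for $t\in[0,1]$. So $b_0$ is the sum of an element of $\Sigma_k(x)$ and of an integer in $[0,(3k)^k)$. There are more than $y^k$ choices of $b_0$, hence $\abs{\Sigma_k(x)}\ge y^k/(3k)^k$.
\end{proof}

\subsection{Back to growth}

Let $M(s)=\max_{k\le s}6k\abs{w_k}$. By Theorem \ref{thm:words}(a), we have $M(s)\le\exp(C\log^{7/2}(2s))$.

\begin{theorem}\label{thm:balls}
Let $G$ be an infinite nilpotent group with a finite symmetric generating set $S$, and let $n\ge1$.
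\begin{enumerate}[leftmargin=8mm,label={\normalfont(\alph*)}]
\item If $G$ has degree $d$ and step at most $s$, then $\displaystyle\abs{B(n)}\ge\Big(\frac{n}{d\,M(s)}\Big)^{d}$.
\item If $\deg(G)\ge d\ge1$, then $\displaystyle\abs{B(n)}\ge\Big(\frac{n}{2d\,M(d)}\Big)^{d}$.
\end{enumerate}
\end{theorem}

\noindent Part (b) is Theorem \ref{thm:A}. Part (a) gives the optimal order $(cn/d)^d$ in bounded step.

\begin{proof}
By Theorem \ref{thm:words}(c), $\gr G$ has a basis $v_1,\ldots,v_h$, with weights $k_1\le\cdots\le k_h$, such that $v_j$ is the class of $w_{k_j}(\mathbf t_j)$ for some tuple $\mathbf t_j$ of elements of $S\cup\{e\}$. We fix $m\in\{1,\ldots,h\}$, set $D=k_1+\cdots+k_m$, and prove that
\begin{equation}\label{eq:count}
\abs{B(n)}\ge\Big(\frac{n}{D\,M(k_m)}\Big)^{D}.
\end{equation}

\step\emph{One direction at a time.} The element $(\delta_\lambda w_{k_j})(\mathbf t_j)\in\gamma_{k_j}G$ has length at most $\lambda\abs{w_{k_j}}$, and its class is $\lambda^{k_j}v_j$ by Theorem \ref{thm:magnus}. Let
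\[ E_j=\Sigma_{k_j}\!\left(\frac{nk_j}{D\abs{w_{k_j}}}\right). \]
Multiplying such elements, we find for each $\sigma\in E_j$ an element $g_j(\sigma)\in\gamma_{k_j}G$ with class $\sigma v_j$ and length at most $nk_j/D$.

\step\emph{All directions together.} We claim that the map
\[ E_1\times\cdots\times E_m\longrightarrow B(n),\qquad(\sigma_1,\ldots,\sigma_m)\longmapsto g_1(\sigma_1)\cdots g_m(\sigma_m) \]
is injective. Suppose that two distinct tuples $(\sigma_j)$ and $(\sigma'_j)$ have the same image, and let $k$ be the least weight $k_j$ for which $\sigma_j\ne\sigma'_j$. The factors of weight less than $k$ come first and coincide, so we can cancel them. The remaining products lie in $\gamma_kG$, and their classes in $V_k$ give
\[ \sum_{j:\,k_j=k}\sigma_jv_j=\sum_{j:\,k_j=k}\sigma'_jv_j. \]
This contradicts the independence of the $v_j$. Using Lemma \ref{lem:waring}, we obtain
\[ \abs{B(n)}\ge\prod_{j=1}^m\abs{E_j}\ge\prod_{j=1}^m\left(\frac{n}{6k_jD\abs{w_{k_j}}}\right)^{k_j}, \]
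which implies \eqref{eq:count}. Taking $m=h$ proves (a).

\step\emph{Degree at least $d$.} Let $m$ be minimal such that $D\ge d$. Each of the weights $1,\ldots,k_m-1$ occurs among $k_1,\ldots,k_{m-1}$, and $k_1+\cdots+k_{m-1}\le d-1$. Hence $k_m\le d$ and $D\le2d$. With $\rho=n/(2d\,M(d))$, the bound \eqref{eq:count} gives
\[ \abs{B(n)}\ge\max\{1,\rho^D\}\ge\rho^d. \qedhere\]
\end{proof}

As a consequence, a single ball of quasi-polynomial radius controls the degree of growth up to a factor close to $1$.

\begin{corollary}
Let $G$ be a finitely generated nilpotent group, $\alpha\ge1$ and $0<\varepsilon\le1$. If $\abs{B(n)}\le n^\alpha$ for some $n\ge\exp\big(C\varepsilon^{-1}\log^{7/2}(2\alpha)\big)$, then $\deg(G)<(1+\varepsilon)\alpha$.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{thm:A} applies with $d=\lceil(1+\varepsilon)\alpha\rceil\le3\alpha$. Denoting its constant by $C_0$, we get
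\[ \varepsilon\alpha\log n\le(d-\alpha)\log n\le3C_0\,\alpha\log^{7/2}(6\alpha). \]
This is a contradiction if $C$ is large enough.
\end{proof}

\section{The asymptotic constant}

\subsection{The limit ball}

We recall the geometric meaning of $c(G,S)$. Suppose that $G$ is torsion-free nilpotent, with Mal'cev completion $G_\R$. Let $\g=\gr G\otimes\R$ and $h=\dim\g$. Let $G_\infty$ be the simply connected Lie group with Lie algebra $\g$, identified with $\g$ through the exponential map.

The image $\Lambda_k$ of $G\cap\gamma_kG_\R$ in $\gamma_kG_\R/\gamma_{k+1}G_\R=V_k\otimes\R$ is a lattice. It contains the image of $\gamma_kG$, hence all brackets of $k$ elements of $\bar S$. We fix a $\Z$-basis of each $\Lambda_k$. Together they form a basis of $\g$, with weights $k_1,\ldots,k_h$ adding up to $d=\deg(G)$. Let $\vol$ be the Lebesgue measure in this basis, which is a left and right Haar measure on $G_\infty$.

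\begin{theorem}[{\cite{Pansu}, see also \cite[\S1.2]{Bre}}]\label{thm:pansu}
We have $c(G,S)=\vol(\mathcal B)$, where $\mathcal B\subset G_\infty$ is the closed unit ball of the left-invariant sub-Finsler metric whose norm on $V_1\otimes\R$ has the convex hull of $\bar S$ as unit ball.
\end{theorem}

For $Y_1,\ldots,Y_h\in\bar S$, we consider the polynomial map
\[ \Phi\colon\R^h\to G_\infty,\qquad\Phi(t)=\exp(t_1Y_1)\cdots\exp(t_hY_h). \]
It sends the $\ell^1$-ball $\{\norm t_1\le1\}$ into $\mathcal B$. The next lemma is a version of Krener's theorem \cite{Kre}.

\begin{lemma}\label{lem:krener}
For a suitable choice of $Y_1,\ldots,Y_h$, the Jacobian of $\Phi$ is not identically zero.
\end{lemma}

\begin{proof}
We choose the $Y_j$ inductively. Let $Z_j$ be the Zariski closure of $\exp(\R Y_1)\cdots\exp(\R Y_j)$, with $Z_0=\{e\}$. It is irreducible, of dimension at most $j$. The subgroups $\exp(\R Y)$ with $Y\in\bar S$ generate $G_\infty$. So, if $j<h$, there is $Y_{j+1}\in\bar S$ such that $Z_j\exp(\R Y_{j+1})\not\subseteq Z_j$. Then $Z_j\subsetneq Z_{j+1}$, and the dimension increases. We end with $Z_h=G_\infty$, and a dominant polynomial map has non-zero Jacobian.
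\end{proof}

\subsection{Computation of volumes}

The Jacobian of $\Phi$ has an integrality property which keeps it from being small.

\begin{definition}
Let $\mathcal D\subset\Q[t_1,\ldots,t_h]$ be the $\Z$-span of the \emph{divided powers} $t^\beta/\beta!=\prod_jt_j^{\beta_j}/\beta_j!$. It is a ring, as binomial coefficients are integers.
\end{definition}

\begin{lemma}\label{lem:integral}
If $J\in\mathcal D$ is non-zero and homogeneous of degree $d-h$, then
\[ \int_{\norm t_1\le1}\abs{J(t)}\,\mathrm dt\ge\frac{2^{h-d}}{d!}. \]
\end{lemma}

\begin{proof}
Changing the signs of the variables preserves $\mathcal D$. It is therefore enough to show that the integral $A$ of $\abs J$ over $\{t\in\R_+^h:\norm t_1\le1\}$ is at least $2^{-d}/d!$. By homogeneity,
\[ \int_{\R_+^h}\abs{J(t)}\exp(-\tfrac12\norm t_1)\,\mathrm dt=A\int_0^\infty d\,r^{d-1}\exp(-r/2)\,\mathrm dr=2^d\,d!\,A. \]
Write $J=\sum_\beta c_\beta\,t^\beta/\beta!$ with $c_\beta\in\Z$. If $y_1,\ldots,y_h$ are complex numbers with positive real part, then
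\[ \int_{\R_+^h}J(t)\exp\Big(-\sum_j\frac{t_j}{y_j}\Big)\,\mathrm dt=\sum_\beta c_\beta\prod_jy_j^{\beta_j+1}=:f(y). \]
For $y_j=1+\zeta_j$ with $\abs{\zeta_j}=1$ and $\zeta_j\ne-1$, the real part of $1/y_j$ is $\frac12$. By continuity, it follows that
\[ \abs{f(1+\zeta_1,\ldots,1+\zeta_h)}\le2^d\,d!\,A \]
on the whole unit torus. The left-hand side is the modulus of a non-zero polynomial in $\zeta$ with integer coefficients, so its maximum is at least $1$ by Parseval's identity.
\end{proof}

\begin{theorem}\label{thm:volume}
Let $G$ be a nilpotent group of degree $d\ge1$, with a finite symmetric generating set $S$. Then
\[ c(G,S)\ge\frac1{d!}\prod_{k\ge1}\big(k\,2^{k-1}\big)^{-\dim V_k}\ge\frac{(2/5)^d}{d!}. \]
\end{theorem}

\begin{proof}
Passing to the quotient by the torsion subgroup does not increase the size of balls and does not change $\gr G$. So we assume that $G$ is torsion-free, and we take $\Phi$ as in Lemma \ref{lem:krener}.

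\step\emph{The Jacobian.} Since $\vol$ is right-invariant, the Jacobian $J$ of $\Phi$ is the determinant of the vectors
\begin{align*}
(\partial_j\Phi)\,\Phi^{-1}&=\exp(t_1\ad Y_1)\cdots\exp(t_{j-1}\ad Y_{j-1})\,Y_j\\
&=\sum_{\beta=(\beta_1,\ldots,\beta_{j-1})}\frac{t^\beta}{\beta!}\,(\ad Y_1)^{\beta_1}\cdots(\ad Y_{j-1})^{\beta_{j-1}}Y_j,
\end{align*}
for $j=1,\ldots,h$. The bracket indexed by $\beta$ belongs to $\Lambda_{\abs\beta+1}$. So the entries of the $i$-th row lie in $\mathcal D$ and are homogeneous of degree $k_i-1$. Hence $J\in\mathcal D$ is homogeneous of degree $d-h$, and Lemma \ref{lem:integral} applies.

\step\emph{The multiplicity.} The $i$-th coordinate of $\Phi$ is a homogeneous polynomial of degree $k_i$. A solution of $\Phi(t)=g$ with $J(t)\ne0$ is an isolated complex solution. By B\'ezout's theorem, there are at most $k_1\cdots k_h$ of them for each $g$. The area formula now gives
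\[ k_1\cdots k_h\cdot\vol(\mathcal B)\ge\int_{\norm t_1\le1}\abs{J(t)}\,\mathrm dt\ge\frac1{d!}\prod_{i=1}^h2^{1-k_i}. \]
With Theorem \ref{thm:pansu}, this is the first inequality. The second follows from $k\le2(5/4)^k$, which holds for $k\le4$ by inspection and for larger $k$ by induction.
\end{proof}

Direct products complete the proof of Theorem \ref{thm:B}.

\begin{corollary}\label{cor:limit}
We have $d!\,a(d)\le2^d$, and $(d!\,a(d))^{1/d}$ converges to a limit in $[0.4,\,1.8]$.
\end{corollary}

\begin{proof}
If $G$ has degree $d$, then its spherical growth series is asymptotic to $d!\,c(G,S)(1-z)^{-d}$ as $z\to1^-$. These series multiply under direct products, when we take the union of the generating sets. So the sequence $d!\,a(d)$ is submultiplicative, and by Fekete's lemma $(d!\,a(d))^{1/d}$ converges to its infimum. This infimum is at least $2/5$ by Theorem \ref{thm:volume}.

The group $\Z$ gives $a(1)\le2$, hence $d!\,a(d)\le2^d$. The discrete Heisenberg group has degree $4$, and $c(G,S)=\frac{31}{72}$ for its standard generators \cite[\S1.2]{Bre}. The limit is therefore at most $(31/3)^{1/4}<1.8$.
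\end{proof}

\end{document}
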